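\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setenumerate{label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\renewcommand{\d}{\mathrm{d}}


\begin{document}
\title{Equivariant displacements of heavy sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  This paper determines when heaviness in $\C P^{n-1}$ obstructs the displacement of Hopf preimages in $\C^{n}$ by Hamiltonian isotopies commuting with the $m$th roots of unity. The preimages of all sets which are heavy over a field $\kk$ are equivariantly non-displaceable if and only if $m\ge n$ or the characteristic of $\kk$ divides $m$. The obstruction comes from the invariant part of the Floer complex of a Lagrangian correspondence. In the remaining cases we displace the preimages of explicit monotone tori.
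\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Fix integers $n,m\ge 2$, and let $\Z/m\Z$ act on $\C^{n}$ through $a(z)=e^{2\pi i/m}z$. A map is \emph{equivariant} if it commutes with $a$, and a compact set is \emph{equivariantly displaceable} if a Hamiltonian isotopy through equivariant maps moves it off itself. Let $S=\set{\pi\abs{z}^{2}=1}$, let $\pr:S\to P=\C P^{n-1}$ be the Hopf map, and write $\hat{X}=\pr^{-1}(X)$ for $X\subset P$. We ask:

\emph{When does the rigidity of $X$ prevent an equivariant displacement of $\hat{X}$?}

Cant and Sampietro Christ \cite[Theorem 1]{CS25} proved that $\hat{X}$ is not equivariantly displaceable when $m=2$ and $X$ is a monotone Lagrangian, with minimal Maslov number at least $2$, whose quantum cohomology over $\Z/2\Z$ is non-zero. They ask whether other cyclic groups can be used, and whether monotonicity can be weakened. We allow every $m$, replace Lagrangians by arbitrary heavy sets (see \S\ref{sec:heavy}), and find exactly which coefficient fields can be used:

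\begin{theorem}\label{theorem:main}
  For $n,m\ge 2$ and a field $\kk$, the following are equivalent:
  \begin{enumerate}
  \item\label{item:range} $m\ge n$, or the characteristic of $\kk$ is a prime dividing $m$;
  \item\label{item:heavy} $\psi(\hat{X})\cap \hat{Y}\ne\emptyset$ for all $\kk$-heavy compact sets $X,Y\subset \C P^{n-1}$ and all equivariant symplectomorphisms $\psi$ of $\C^{n}$;
  \item\label{item:lag} $\hat{X}$ is not equivariantly displaceable whenever $X\subset \C P^{n-1}$ is a monotone Lagrangian with non-vanishing quantum cohomology over $\kk$.
  \end{enumerate}
\end{theorem}

In \ref{item:lag} we mean that $X$ is closed and connected, has minimal Maslov number at least $2$, is spin unless $\kk$ has characteristic $2$, and has non-zero quantum cohomology for some rank one local system over the algebraic closure of $\kk$.

\begin{remark}
  The theorem of \cite{CS25} is statement \ref{item:lag} for $m=2$ and $\kk=\Z/2\Z$, with the trivial local system. We have left out $n=1$, where \ref{item:heavy} holds because $\psi$ fixes the origin and preserves area.
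\end{remark}

\begin{remark}
  The Clifford torus is heavy over every field. Hence, for every $m\ge 2$, a product of $n$ round circles is equivariantly non-displaceable exactly when the radii are equal (otherwise a permutation of the coordinates displaces it). The lift of $\R P^{n-1}$ is equivariantly non-displaceable if $m$ is even or $m\ge n$.
\end{remark}

\subsection{Heavy sets}
\label{sec:heavy}

Give $P$ the reduced symplectic form, so that a line has area $1$. For $h\in C^{\infty}(P)$, let $c_{\kk}(h)$ be the spectral invariant of the fundamental class in Floer homology over $\kk$. We use the conventions of \cite{LZ18}, in which $c_{\kk}$ is increasing and $1$-Lipschitz for the uniform norm. Following Entov and Polterovich \cite{EP03,EP09}, set:
\begin{equation*}
  \zeta_{\kk}(h)=\lim_{N\to\infty}c_{\kk}(Nh)/N,
\end{equation*}
and call a non-empty compact set $X$ \emph{$\kk$-heavy} if $\zeta_{\kk}(h)\ge \min_{X}h$ for all $h$.

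We will use the following bound from \cite{EP03}:
\begin{equation}\label{eq:duality}
  0\le c_{\kk}(h)+c_{\kk}(-h)\le 1.
\end{equation}
Its proof works over any field. The first inequality is the triangle inequality. For the second, duality identifies $-c_{\kk}(-h)$ with the spectral invariant of the point class, and the quantum product of a point and a hyperplane is the fundamental class shifted by the area of a line. By \eqref{eq:duality}, $\zeta_{\kk}(-h)=-\zeta_{\kk}(h)$. Thus a $\kk$-heavy set also satisfies $\zeta_{\kk}(h)\le\max_{X}h$, and \emph{any two $\kk$-heavy sets intersect}.

The link with Lagrangians is the following known fact. It goes back to \cite{Alb05,EP09}, and follows from the module structure and Lagrangian control properties in \cite{LZ18}.
\begin{proposition}\label{proposition:lag-heavy}
  A monotone Lagrangian in $P$ with non-vanishing quantum cohomology over $\kk$ is $\kk$-heavy.\hfill$\square$
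\end{proposition}

The invariant $c_{\kk}$ depends only on the characteristic $p\ge 0$ of $\kk$, and we also denote it by $c_{p}$. The dependence on $p$ is genuine; see \cite{KS24}.

\subsection{Equivariant spectral invariants}
\label{sec:intro-spectral}

Our Floer theory takes place in one more complex dimension. Set:
\begin{equation*}
  V=\C^{n}\times \C,\qquad C=\set{w\in\C:\pi\abs{w}^{2}=1/n},\qquad Z=S\times C,
\end{equation*}
and let $\pr:Z\to P$ denote the map $(z,w)\mapsto \pr(z)$. For a compactly supported Hamiltonian $E_{t}$, write $\|E\|=\int_{0}^{1}(\max E_{t}-\min E_{t})\,\d t$.

\begin{theorem}\label{theorem:spectral}
  Let $p$ be a prime, let $b$ be an integer not divisible by $p$, and let the group $G$ of $p$th roots of unity act on $V$ by $g(z,w)=(gz,g^{b}w)$. To each $G$-invariant $H\in C^{\infty}_{c}(V)$ one can assign a number $\ell(H)$ so that, for all $h\in C^{\infty}(P)$:
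  \begin{enumerate}
  \item\label{item:upper} if $H\le h\circ \pr$ on $Z$, then $\ell(H)\le c_{p}(h)$;
  \item\label{item:lower} if $H\ge h\circ \pr$ on $Z$, then $\ell(H)\ge -c_{p}(-h)$;
  \item\label{item:conj} if $\Psi$ is the time-one map of a compactly supported $G$-invariant Hamiltonian $E_{t}$, then $\abs{\ell(H\circ \Psi)-\ell(H)}\le \|E\|$.
  \end{enumerate}
\end{theorem}

The number $\ell(H)$ is a spectral invariant of the graph of $\pr:Z\to P$. This Lagrangian is displaceable, so its Floer complex is acyclic. However, $G$ acts freely on the complex, and the subcomplex of invariants is not acyclic.

\subsection{Main technical result}
\label{sec:intro-technical}

An equivariant symplectomorphism does not descend to $P$, but it does induce a relation on $P$. We show that this relation preserves $\zeta_{\kk}$.

\begin{theorem}\label{theorem:technical}
  Assume condition \ref{item:range} of Theorem \ref{theorem:main}, and let $\psi$ be an equivariant symplectomorphism of $\C^{n}$. If $h,h'\in C^{\infty}(P)$ satisfy:
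  \begin{equation}\label{eq:relation}
    h(\pr(z))<h'(\pr(\psi(z)))\quad\text{for all }z\in S\cap \psi^{-1}(S),
  \end{equation}
  then $\zeta_{\kk}(h)\le \zeta_{\kk}(h')$. Consequently, if $X$ is $\kk$-heavy, so is $\pr(S\cap \psi(\hat{X}))$.
\end{theorem}

\subsection{The case of displaceable lifts}
\label{sec:intro-tori}

The converse comes from explicit examples.

\begin{theorem}\label{theorem:tori}
  For $2\le m<n$ there is a monotone Lagrangian torus $T_{m}\subset \C P^{n-1}$ such that:
  \begin{enumerate}
  \item $T_{m}$ has non-vanishing quantum cohomology over every field in which $m\ne 0$;
  \item $\hat{T}_{m}$ is displaced by a $\Z/m\Z$-equivariant Hamiltonian isotopy.
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:main} using Theorems \ref{theorem:technical} and \ref{theorem:tori}]
  Assume \ref{item:range}. The sets $\pr(S\cap\psi(\hat{X}))$ and $Y$ are both $\kk$-heavy, so they intersect, which gives \ref{item:heavy}. Proposition \ref{proposition:lag-heavy} shows that \ref{item:heavy} implies \ref{item:lag}. If \ref{item:range} fails, then $m<n$ and $m\ne 0$ in $\kk$, so $T_{m}$ violates \ref{item:lag}.
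\end{proof}

\begin{remark}
  It follows that, for a prime $p$ and $2\le d<n$, the torus $\hat{T}_{d}$ is $\Z/p\Z$-equivariantly displaceable if and only if $p$ divides $d$. When $n=3$, $T_{2}$ is the Chekanov torus in $\C P^{2}$; its lift is equivariantly displaceable for $m=2$ and for no other $m\ge 2$.
\end{remark}

\subsection{Relation to earlier work}
\label{sec:earlier}

The proof in \cite{CS25} combines a Borel equivariant pearl complex with the Floer--Gysin sequence of \cite{BK13}; we use neither. Rigidity for contact isotopies of lens spaces and related quotients is studied in \cite{Giv90,BZ15,GKPS21,CKZ26}. Such isotopies of lens spaces correspond to homogeneous Hamiltonians on $\C^{n}\setminus\set{0}$, whereas our maps need not be homogeneous.

Several of our ingredients are borrowed. The correspondence attached to a moment level is a standard tool; see \cite{EL19,LLL23}. The action estimate in \S\ref{sec:module} adapts the module structure of \cite{LZ18}; other comparisons of quasi-states under reduction are in \cite{Bor12,Kaw}. A periodic complex like the one in \S\ref{sec:non-vanishing} appears in the equivariant Rabinowitz Floer homology of \cite{AF12}.

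The extra coordinate $w$ follows the idea, from \cite{AM13,WW13}, of presenting a space as a reduction of a larger one. Those papers and \cite{CP14} treat toric fibres in orbifolds, and we claim no novelty for the Clifford torus with $m\ge n$. The threshold $m\ge n$ also occurs in the rigidity of skeleta of divisor complements \cite{BSV22}; see \cite{JK26} for recent work on this. Finally, the tori $T_{m}$ and their disk potentials are not new \cite{Aur07,CS10,PT20}. What we add is the displacement of their lifts.

\subsection{Further questions}
\label{sec:questions}

Theorem \ref{theorem:main} is sharp as a statement about all heavy sets, but it does not decide every individual set. For example, we do not know whether the lift of $\R P^{n-1}$ is equivariantly displaceable when $m$ is odd and $m<n$. One cannot simply replace ``heavy'' by ``non-displaceable,'' for any $n$ and $m$; see Remark \ref{remark:volume}. We also do not treat the general Liouville domains considered in \cite{CS25}.

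\subsection{Outline of the rest of the paper}

Theorem \ref{theorem:spectral} is proved in \S\ref{sec:floer}, Theorem \ref{theorem:technical} in \S\ref{sec:technical}, and Theorem \ref{theorem:tori} in \S\ref{sec:tori}. Equivariant transversality is deferred to \S\ref{sec:transversality}.

\section{The invariant Floer complex and the proof of Theorem \ref{theorem:spectral}}
\label{sec:floer}

Fix $p,b,G$ as in Theorem \ref{theorem:spectral}, and let $\KK$ be an algebraic closure of $\Z/p\Z$. We take for granted the compactness, gluing and orientation theory for monotone Lagrangians with minimal Maslov number at least $2$; see \cite{Oh93,Zap15,LZ18}. We apply this theory to regular data which happen to be $G$-invariant.

\subsection{The correspondence}
\label{sec:correspondence}

Let $\bar{P}$ be $P$ with the opposite symplectic form and the conjugate complex structure. Define:
\begin{equation*}
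  \Lambda=\set{(z,\pr(z)):z\in S}\subset \C^{n}\times\bar{P},\qquad L=\Lambda\times C\subset M=V\times \bar{P}.
\end{equation*}
Thus $L$ is the graph of $\pr:Z\to P$, and it is Lagrangian. The group $G$ acts on $M$, trivially on $\bar{P}$. It preserves $L$, and acts freely on each of $\Lambda$ and $C$.

Since $\Lambda\cong S^{2n-1}$ is $2$-connected, $\pi_{2}(\C^{n}\times\bar{P},\Lambda)$ is generated by a line, which has area $1$ and Maslov number $2n$. The disk bounded by $C$ has area $1/n$ and Maslov number $2$. Hence $L$ is monotone, with $\mu=2n\omega$. Its minimal Maslov number is $2$, and its group of periods is $\frac{1}{n}\Z$.

If $p$ is odd, choose spin structures on the lens space $\Lambda/G$ and the circle $C/G$, pull them back, and give $L$ the product spin structure. Then $G$ acts on all orientation lines, compatibly with gluing. If $p=2$, no signs are needed.

We also need a local system. Given $y\in \KK^{\times}$, choose a homomorphism $\rho:\R\to\KK^{\times}$ with $\rho(1)=y$; this is possible because $\KK^{\times}$ is divisible. Every curve $u$ with boundary on $L$ will be counted with the weight:
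\begin{equation*}
  \rho\Big(\frac{1}{2\pi}\int_{\bd u}\d\arg w\Big).
\end{equation*}
This weight is $G$-invariant. The value of $y$ is chosen in \S\ref{sec:non-vanishing}.

\subsection{Definition of the complex}
\label{sec:complex}

A Hamiltonian $F_{t}$, or a compatible almost complex structure $J$, on $M$ is \emph{admissible} if it is $G$-invariant and, for some large $r$:
\begin{itemize}
\item on $\set{\abs{z}\ge r}$, $F_{t}$ is independent of $z$, respectively the projection to $\C^{n}$ is $J$-holomorphic;
\item the same holds on $\set{\abs{w}\ge r}$ with $w$ in place of $z$.
\end{itemize}
For each Floer equation below, the component $z$ of a solution is holomorphic wherever $\abs{z}>r$, and likewise for $w$. The maximum principle therefore confines all solutions to a compact set.

Let $F$ be admissible with non-degenerate chords from $L$ to $L$. Let $J_{t}$ be admissible, with $J_{0}=J_{1}$ the standard product structure. The complex $\CF(F)$ is generated over $\KK$ by the capped chords $(x,\hat{x})$, where cappings of equal area are identified. It is $\Z$-graded, $2$-periodic, finite dimensional in each degree, and filtered by the action:
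\begin{equation*}
  \mathcal{A}_{F}(x,\hat{x})=\int_{0}^{1} F_{t}(x(t))\,\d t-\int\hat{x}^{*}\omega.
\end{equation*}
The differential counts rigid solutions of $\bd_{s}u+J_{t}(\bd_{t}u-X_{F})=0$, and lowers the action.

By Lemma \ref{lemma:transversality}, all of our moduli spaces can be made regular using admissible data. Bubbling is then handled as usual. Spheres have Chern number at least $n\ge 2$, so a sphere bubble would leave a principal component of negative index. The same is true of disk bubbles, except in the proof that $\bd^{2}=0$. There, a disk of Maslov number $2$ can attach to a constant strip at $t=0$ or $t=1$. For the standard complex structure these disks are the regular disks $\set{\mathrm{pt}}\times D$, where $D$ is bounded by $C$, and the two contributions cancel \cite{Oh93}.

The group $G$ permutes the chords freely, because it acts freely on their initial points, and it preserves degree and action. Thus $\CF(F)$ is a filtered complex of free modules over:
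\begin{equation*}
  R=\KK[G]=\KK[\tau]/(\tau^{p}),\qquad \tau=g-1\text{ for a generator }g\in G.
\end{equation*}
Continuation maps, and the chain homotopies between them, are $R$-linear. Consequently the homology of the subcomplex of invariants $\CF(F)^{G}$ is canonically independent of the data. We denote it by $\HF^{G}(L)$.

\subsection{Non-vanishing}
\label{sec:non-vanishing}

\begin{proposition}\label{proposition:non-vanishing}
  There is $y\in\KK^{\times}$ for which $\HF^{G}(L)\ne 0$.
\end{proposition}

By periodicity, it suffices to prove this after forgetting the cappings, which leaves a finite dimensional complex generated by the chords. For $d\ge 1$ and $\lambda\in\KK^{\times}$, let $A(d,\lambda)$ be the free $R$-module on $e_{0},\dots,e_{2d-1}$, graded by the parity of the index, with differential:
\begin{equation*}
  \bd e_{2j+1}=\tau e_{2j},\qquad \bd e_{2j}=\tau^{p-1}e_{2j-1}\ \ (j\ge 1),\qquad \bd e_{0}=\lambda\tau^{p-1}e_{2d-1}.
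\end{equation*}
The construction of \S\ref{sec:complex} applies separately to $\Lambda\subset\C^{n}\times\bar{P}$ and to $C\subset\C$.

\begin{lemma}\label{lemma:factors}
  For suitable regular data, the complex of $\Lambda$ is $A(n,\lambda_{1})$ and the complex of $C$ is $A(1,\lambda_{2}y)$, where $\lambda_{1},\lambda_{2}\in\KK^{\times}$ do not depend on $y$.
\end{lemma}
\begin{proof}
  Each Lagrangian is a sphere of dimension $2d-1$ with minimal Maslov number $2d$, where $d=n$ or $d=1$. Its quotient by $G$ has a Morse function with exactly one critical point of each index $0,\dots,2d-1$. Lift this function, and extend it to an invariant compactly supported function which, near the Lagrangian, is constant on the fibres of a Weinstein neighbourhood. Take a small multiple as the Hamiltonian. The chords are then the critical points, so the complex is free on generators $e_{j}$ of degree $j\in\Z/2d\Z$, with $\bd e_{j}=r_{j}e_{j-1}$ for some $r_{j}\in R$.

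  The critical points with their constant cappings span the Floer complex in a small action window around $0$. That complex, $Re_{2d-1}\to\dots\to Re_{0}$, computes $H_{*}(S^{2d-1};\KK)$ by local Floer theory \cite{Oh96}. Hence $R/r_{1}R$ is one dimensional, and $r_{1}$ is a unit times $\tau$.

  Both Lagrangians are displaced by a translation, so the full complexes are acyclic. The annihilator of $\tau$ is $(\tau^{p-1})$, and that of $\tau^{p-1}$ is $(\tau)$. By exactness, the $r_{j}$ are therefore alternately unit multiples of $\tau$ and of $\tau^{p-1}$. Rescaling $e_{1},\dots,e_{2d-1}$ in turn by units gives the form $A(d,\lambda)$; here we use that any unit acts on $\tau^{p-1}$ as a non-zero scalar.

  The complex of $\Lambda$ does not involve $y$. For $C$, the strips counted by $r_{1}$ close up to disks of Maslov number $0$, and those counted by $r_{0}$ to disks of Maslov number $2$. Their weights are $1$ and $y$, which gives the stated dependence on $y$.
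\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:non-vanishing}]
  The product of the data from Lemma \ref{lemma:factors} is admissible and regular, and a rigid strip for it is constant in one factor. So the complex of $L$ is $A\otimes_{\KK}B$ with the diagonal action, where $A=A(n,\lambda_{1})$ and $B=A(1,\lambda_{2}y)$. Its invariant part is:
  \begin{equation*}
    (A\otimes_{\KK} B)^{G}=\mathrm{Hom}_{R}(B^{\vee},A),\qquad B^{\vee}=\mathrm{Hom}_{\KK}(B,\KK).
  \end{equation*}
  Transposition replaces $\tau$ by $g^{-1}-1$, which is a unit times $\tau$. Hence, up to a shift of grading, $B^{\vee}\cong A(1,\lambda)$ with $\lambda=\lambda_{3}y$, where $\lambda_{3}\ne 0$ is independent of $y$. Choose $y$ so that $\lambda^{n}=\lambda_{1}$.

  Denote the generators of $A(1,\lambda)$ by $f_{0},f_{1}$, and define an $R$-linear map to $A$ by:
  \begin{equation*}
    \phi(f_{0})=\sum_{j=0}^{n-1}\lambda^{j}e_{2j},\qquad \phi(f_{1})=\sum_{j=0}^{n-1}\lambda^{j}e_{2j+1}.
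  \end{equation*}
  Then $\bd\phi(f_{1})=\tau\phi(f_{0})$, and $\bd\phi(f_{0})=\lambda\tau^{p-1}\phi(f_{1})$ because $\lambda^{n}=\lambda_{1}$. So $\phi$ is a chain map. Both differentials are divisible by $\tau$, so every null-homotopic $R$-linear map has image in $\tau A$. The image of $\phi$ is not contained in $\tau A$, and thus $\phi$ represents a non-zero class.
\end{proof}

\subsection{Spectral invariants}
\label{sec:spectral}

Fix such a $y$ and a non-zero homogeneous class in $\HF^{G}(L)$. For non-degenerate $F$, let $\ell'(F)$ be the least action of a cycle in $\CF(F)^{G}$ representing this class. The energy estimate for continuation maps gives:
\begin{equation}\label{eq:continuity}
  \ell'(F)-\ell'(F')\le \int_{0}^{1}\max_{M}(F_{t}-F'_{t})\,\d t.
\end{equation}
Hence $\ell'$ extends continuously to all admissible $F$. By compactness of the set of chords, $\ell'(F)$ always lies in the action spectrum of $F$, which is a closed set of measure zero. Set $\ell(F)=\ell'(F)-\ell'(0)$. We regard functions on $V$ or on $P$ as functions on $M$.

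\begin{lemma}\label{lemma:control}
  Let $F$ be admissible and autonomous. If $F\le 0$ on $L$ then $\ell(F)\le 0$, and if $F\ge 0$ on $L$ then $\ell(F)\ge 0$.
\end{lemma}
\begin{proof}
  If $F=0$ on $L$, the flow of $sF$ preserves $L$, and its action spectrum is $\frac{1}{n}\Z$. The continuous function $s\mapsto\ell'(sF)$ is then constant, so $\ell(F)=0$. In general, take an equivariant retraction $\varrho$ of a tubular neighbourhood onto $L$, and an invariant cut-off function $\chi\ge 0$ equal to $1$ on $L$. The function $F-\chi\cdot(F\circ\varrho)$ vanishes on $L$. It lies above $F$ in the first case and below $F$ in the second. Now apply \eqref{eq:continuity}.
\end{proof}

\begin{lemma}\label{lemma:homotopy}
  If $F^{s}$ is a smooth family of $G$-invariant Hamiltonians on $V$, supported in a fixed compact set and with a common time-one map, then $\ell(F^{s})$ is constant.
\end{lemma}
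\begin{proof}
  The initial points of the chords do not depend on $s$. The $s$-derivative of the action of a capped chord is a value of the compactly supported Hamiltonian generating the constant path $s\mapsto\varphi^{1}_{F^{s}}$, and so it vanishes. Thus $\ell'(F^{s})$ varies continuously in a fixed set of measure zero.
\end{proof}

\subsection{The action of the Floer homology of the base}
\label{sec:module}

For autonomous $h$, the invariant $c_{p}(h)$ is the same on $\bar{P}$ as on $P$. Indeed, $u(s,t)\mapsto u(s,-t)$ identifies the Floer complex of $(\omega,J_{t},h_{t})$ with that of $(-\omega,-J_{-t},h_{-t})$, preserving degree and action, and the fundamental class spans the homology in its degree.

\begin{lemma}\label{lemma:module}
  If $F$ is admissible and autonomous, and Poisson commutes with $h\in C^{\infty}(P)$, then $\ell(F+h)\le \ell(F)+c_{p}(h)$.
\end{lemma}
\begin{proof}
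  Let $\Sigma$ be the strip $\R\times[0,1]$ with one interior puncture. Treat the puncture and the end $s\to-\infty$ as inputs, and the end $s\to+\infty$ as the output. Choose closed one-forms $\alpha,\beta$ on $\Sigma$ which vanish on $T\bd\Sigma$ and satisfy:
  \begin{equation*}
    (\alpha,\beta)=
    \begin{cases}
      (\d t,0)&\text{on the input strip-like end},\\
      (0,\d t)&\text{on the cylindrical end},\\
      (\d t,\d t)&\text{on the output end}.
    \end{cases}
  \end{equation*}
  The Hamiltonian connection $F\alpha+h\beta$ is flat, because $\set{F,h}=0$.

  Fix $\epsilon>0$. Choose non-degenerate admissible $F^{-},F^{+}$ on $M$, and a non-degenerate $h^{0}$ on $\bar{P}$, which are uniformly $\epsilon$-close to $F$, $F+h$ and $h$. Interpolate to these on the three ends, and add a small invariant perturbation to achieve regularity. The total curvature is then at most $4\epsilon$. On the cylindrical end use a product almost complex structure, standard on $V$ and regular for $h^{0}$ on $\bar{P}$.

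  Near the puncture, the $V$-component of a finite energy solution is holomorphic, so it extends across the puncture. We impose no condition on its value there. The $\bar{P}$-component converges to an orbit of $h^{0}$. The maximum principle applies to the extended $V$-component. Any cylinder which breaks off at the puncture has constant $V$-component, and so is a Floer cylinder in $\bar{P}$. Bubbling is excluded as in \S\ref{sec:complex}. Counting rigid solutions therefore defines a chain map:
  \begin{equation*}
    \Phi:\CF(\bar{P};h^{0})\otimes_{\KK}\CF(F^{-})\to \CF(F^{+}).
  \end{equation*}
  It is $R$-linear in the second variable, since $G$ acts trivially on $\bar{P}$. By the energy identity, the action of the output exceeds the sum of the actions of the inputs by at most $4\epsilon$.

  The fundamental class of $\bar{P}$ is represented by the cycle $\iota$ which counts rigid, unconstrained Floer planes. Gluing these planes into the puncture, and deforming through admissible data, gives an $R$-linear chain homotopy from $\Phi(\iota,\cdot)$ to a continuation map. Replacing $\iota$ by a homologous cycle changes $\Phi(\iota,\cdot)$ by an $R$-linear chain homotopy. Take a homologous cycle of least action, and restrict to invariants, to obtain:
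  \begin{equation*}
    \ell'(F^{+})\le \ell'(F^{-})+c_{p}(h^{0})+4\epsilon.
  \end{equation*}
  The lemma follows as $\epsilon\to 0$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:spectral}}

Functions on $V$ Poisson commute with functions on $P$. If $H\le h\circ\pr$ on $Z$, then $H-h\le 0$ on $L$, and Lemmas \ref{lemma:module} and \ref{lemma:control} give:
\begin{equation*}
  \ell(H)\le \ell(H-h)+c_{p}(h)\le c_{p}(h).
\end{equation*}
If $H\ge h\circ\pr$ on $Z$, they give $0\le\ell(H-h)\le\ell(H)+c_{p}(-h)$. This proves \ref{item:upper} and \ref{item:lower}.

For \ref{item:conj}, let $[F^{1},F^{2},F^{3}]$ denote the Hamiltonian which runs the isotopies of $F^{1},F^{2},F^{3}$ in succession, and let $\bar{E}_{t}=-E_{1-t}$. The function $H\circ\Psi$ generates $\Psi^{-1}\varphi_{H}^{t}\Psi$. This path is homotopic to the path generated by $[E,H,\bar{E}]$, with fixed endpoints and through compactly supported $G$-equivariant isotopies. Lemma \ref{lemma:homotopy} gives:
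\begin{equation*}
  \ell(H\circ\Psi)=\ell([E,H,\bar{E}]),\qquad \ell(H)=\ell([0,H,0]).
\end{equation*}
By \eqref{eq:continuity}, the right hand sides differ by at most $\|E\|$.\hfill$\square$

\section{Lifting isotopies and the proof of Theorem \ref{theorem:technical}}
\label{sec:technical}

\subsection{Reduction to a Hamiltonian isotopy}

An equivariant symplectomorphism $\psi$ fixes $0$, the only fixed point of $a$. The maps $\psi(tz)/t$ join $\psi$ to its derivative at $0$. The centralizer of $a$ in $\mathrm{Sp}(2n)$ is $\mathrm{Sp}(2n)$ if $m=2$ and $\mathrm{U}(n)$ otherwise, so it is connected. Hence $\psi$ is the endpoint of an equivariant symplectic isotopy, which is generated by an $a$-invariant Hamiltonian.

The trace of $S$ under this isotopy is a compact subset of $\C^{n}\setminus\set{0}$, and Theorem \ref{theorem:technical} only involves $\psi|_{S}$. After a radial cut-off, we may therefore assume that \emph{$\psi$ is the time-one map of an $a$-invariant Hamiltonian $E_{t}$ with compact support in $\C^{n}\setminus\set{0}$}.

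\subsection{Lifting the isotopy}

The two alternatives in Theorem \ref{theorem:main}\ref{item:range} correspond to two ways of lifting $E$ to $V$.

\begin{lemma}\label{lemma:lift}
  Let $p$ be a prime, and suppose that either:
  \begin{enumerate}[label=(\roman*)]
  \item\label{item:case-i} $p$ divides $m$, and $b=1$; or
  \item\label{item:case-ii} $m\ge n$, $p$ does not divide $m$, and $b=-m$.
  \end{enumerate}
  Then there is a compactly supported $G$-invariant Hamiltonian $\tilde{E}_{t}$ on $V$ whose time-one map $\Psi$ has the following property. For each $v\in Z\cap\Psi^{-1}(Z)$ there is $z'\in S\cap\psi^{-1}(S)$ with:
  \begin{equation*}
    \pr(v)=\pr(z'),\qquad \pr(\Psi(v))=\pr(\psi(z')).
  \end{equation*}
  In case \ref{item:case-ii}, $\tilde{E}$ does not depend on $p$.
\end{lemma}
\begin{proof}
  In case \ref{item:case-i}, take $\tilde{E}_{t}=\chi(\abs{w})E_{t}(z)$, where $\chi(\abs{w})$ is a bump function equal to $1$ near $C$. Then $\Psi=\psi\times\id$ on $Z$.

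  In case \ref{item:case-ii}, consider the circle action $(e^{is}z,e^{-ims}w)$, which contains the action of $G$. Its moment map is:
  \begin{equation*}
    \nu=\pi\abs{z}^{2}-m\pi\abs{w}^{2},
  \end{equation*}
  and $Z$ lies in the level $\nu=1-m/n$. The hypothesis $m\ge n$ says that this level is non-positive. Choose $\delta>0$ so that $\pi\abs{z}^{2}\ge 2\delta$ on the support of $E$. Choose $\chi\in C^{\infty}_{c}(-\infty,\delta)$ equal to $1$ near $1-m/n$. For $w\ne 0$, write $\theta=\arg w$ and set:
  \begin{equation*}
    z'=e^{i\theta/m}z,\qquad \tilde{E}_{t}(z,w)=\chi(\nu)E_{t}(z').
  \end{equation*}
  This is well defined because $E$ is $a$-invariant, and it is invariant under the circle action. On its support $m\pi\abs{w}^{2}\ge\delta$, so it extends by zero to a smooth compactly supported function on $V$.

  On the universal cover of $\set{w\ne 0}$, the symplectic form in the coordinates $(z',\nu,\theta)$ is:
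  \begin{equation*}
    \omega_{\C^{n}}(z')-\frac{1}{2\pi m}\,\d\nu\wedge\d\theta.
  \end{equation*}
  Thus, on the level $\nu=1-m/n$, the flow of $\tilde{E}$ fixes $\nu$ and $\theta$, and moves $z'$ by the flow of $E$. So the $\C^{n}$-component of $\Psi(z,w)$ is $e^{-i\theta/m}\psi(z')$, and $z'$ is the required point.
\end{proof}

\subsection{Characteristic zero}

We reach characteristic zero by letting $p$ tend to infinity.

\begin{lemma}\label{lemma:large-p}
  For each $h\in C^{\infty}(P)$, $c_{p}(h)\to c_{0}(h)$ as $p\to\infty$.
\end{lemma}
\begin{proof}
  The Floer complex of a non-degenerate Hamiltonian on $P$ is defined over $\Z$, and is finitely generated in each degree. Over any field, its homology in degree $2n-2$ is spanned by the fundamental class. The spectral invariant is the first action level at which the filtered homology surjects onto this line. It is therefore determined by the ranks of finitely many integer matrices, and for large $p$ these agree with the ranks over $\mathbb{Q}$. The general case follows because every $c_{p}$ is $1$-Lipschitz.
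\end{proof}

\subsection{Proof of Theorem \ref{theorem:technical}}

Let $p$, $b$, $\tilde{E}$, $\Psi$ be as in Lemma \ref{lemma:lift}. By that lemma and \eqref{eq:relation}, we have $h\circ\pr\circ\Psi^{-1}<h'\circ\pr$ on $Z\cap\Psi(Z)$. A partition of unity then gives $H\in C^{\infty}_{c}(V)$ with:
\begin{equation*}
  H\ge h\circ\pr\circ\Psi^{-1}\text{ on }\Psi(Z),\qquad H\le h'\circ\pr\text{ on }Z.
\end{equation*}
These conditions are convex and $G$-invariant, so after averaging we may assume that $H$ is $G$-invariant. For each $N\ge 1$, \eqref{eq:duality} and Theorem \ref{theorem:spectral} give:
\begin{equation}\label{eq:key}
  \begin{aligned}
    c_{p}(Nh)-1&\le -c_{p}(-Nh)\le \ell(NH\circ\Psi)\\
    &\le \ell(NH)+\|\tilde{E}\|\le c_{p}(Nh')+\|\tilde{E}\|.
  \end{aligned}
\end{equation}

If $\kk$ has characteristic $p>0$, then one of the two cases of Lemma \ref{lemma:lift} applies to $p$. If $\kk$ has characteristic $0$, then $m\ge n$, so \eqref{eq:key} holds for all $p$ not dividing $m$, with the same $\tilde{E}$. We then let $p\to\infty$ with $N$ fixed, using Lemma \ref{lemma:large-p}. In either case:
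\begin{equation*}
  c_{\kk}(Nh)\le c_{\kk}(Nh')+1+\|\tilde{E}\|.
\end{equation*}
Dividing by $N$ and letting $N\to\infty$ gives $\zeta_{\kk}(h)\le\zeta_{\kk}(h')$.

Now let $X$ be $\kk$-heavy, and put $X'=\pr(S\cap\psi(\hat{X}))$. Suppose $h'>r$ on $X'$ for some number $r$. The set:
\begin{equation*}
  B=\set{\pr(z):z\in S\cap\psi^{-1}(S)\text{ and }h'(\pr(\psi(z)))\le r}
\end{equation*}
is compact and disjoint from $X$. Choose $h\le r$ with $h=r$ on $X$ and $h<\min_{P} h'$ on $B$. Then \eqref{eq:relation} holds, so $r\le\zeta_{\kk}(h)\le\zeta_{\kk}(h')$. If $X'$ were empty this would hold for every $r$, which is absurd. Hence $X'$ is non-empty and $\kk$-heavy.\hfill$\square$

\section{Displaceable lifts and the proof of Theorem \ref{theorem:tori}}
\label{sec:tori}

In this section $2\le m<n$, and the coordinates on $\C^{n}$ are $z_{0},\dots,z_{n-1}$.

\subsection{The tori}
\label{sec:the-tori}

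Put $\xi=z_{1}\cdots z_{m}$ and $f=\xi/z_{0}^{m}$. Let $\mathbb{T}$ be the $(n-1)$-torus of diagonal unitary matrices preserving $f$; it contains the Hopf circle. It acts freely on:
\begin{equation*}
  Q=\set{z\in S:z_{0}\ne 0,\ \abs{z_{1}}=\dots=\abs{z_{m}}\ne 0,\ \pi\abs{z_{j}}^{2}=1/n\text{ for }j>m},
\end{equation*}
which is an open subset of a moment level. On $Q$ we have:
\begin{equation}\label{eq:level}
  \pi\abs{z_{0}}^{2}+m\pi\abs{z_{m}}^{2}=(m+1)/n,
\end{equation}
so all the moduli $\abs{z_{i}}$ are functions of $\abs{f}$, and $f$ identifies $Q/\mathbb{T}$ with $\C^{\times}$. The reduced form is $\frac{1}{2\pi}\d(\pi\abs{z_{m}}^{2})\wedge\d\arg f$. By \eqref{eq:level} its total area is $(m+1)/mn$, which exceeds $1/n$.

We can therefore choose a smooth closed disk $\Delta\subset\C\setminus(-\infty,0]$ of area $1/n$. Let $\gamma=\bd\Delta$, and define the Lagrangian tori:
\begin{equation*}
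  \hat{T}=Q\cap f^{-1}(\gamma),\qquad T=T_{m}=\pr(\hat{T}).
\end{equation*}
The torus $T$ is parametrized by $f\in\gamma$ and the arguments of $z_{i}/z_{0}$ for $i\ne 0,m$.

Disks on $(P,T)$ lift to disks on $(\C^{n}\setminus\set{0},\hat{T})$ with the same area and Maslov number. A holomorphic disk has a holomorphic lift, unique up to a constant phase: take any holomorphic lift to $\C^{n}\setminus\set{0}$, and multiply it by the exponential of a holomorphic function so that its boundary lies in $S$.

Fix $\kappa$ in the interior of $\Delta$, and set $\eta=\xi-\kappa z_{0}^{m}$. Frame $\hat{T}$ by the generators of $\mathbb{T}$ and a lift of the tangent vector $\gamma'$. On this frame, $\d z_{0}\wedge\dots\wedge\d z_{n-1}$ is a constant multiple of $z_{0}\cdots z_{n-1}\gamma'/f$. Since $\gamma'$ and $f-\kappa$ have the same winding numbers, a disk $u$ on $\hat{T}$ has:
\begin{equation}\label{eq:maslov}
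  \mu(u)/2=\text{winding number of }z_{0}\,\eta\, z_{m+1}\cdots z_{n-1}\text{ along }\bd u.
\end{equation}

The group $H_{1}(\hat{T})$ is generated by orbits of circles in $\mathbb{T}$ and by the boundary of a lift of $\Delta$ to $Q$. An orbit with weights $k_{0},\dots,k_{n-1}$ has $\mu/2=(m+1)k_{0}+\sum_{j>m}k_{j}$, and by \eqref{eq:level} its area is $1/n$ times this number. The lift of $\Delta$ has $\mu=2$ and area $1/n$. Hence $T$ is monotone, with minimal Maslov number $2$.

\subsection{Disks with Maslov number 2}
\label{sec:disks}

The following count is known \cite{Aur07,PT20}; we include it so that the argument does not depend on matching different models of the torus.

Let $u=(u_{0},\dots,u_{n-1})$ be a holomorphic disk on $\hat{T}$, and let $\varphi=f\circ u$. The boundary values of each $\abs{u_{i}}$ are determined by $\varphi$. Thus $\varphi$ and the zeros of the $u_{i}$ determine $u$ up to the action of $\mathbb{T}$. Conversely, fix a meromorphic $\varphi$ with boundary on $\gamma$, and prescribe zeros so that $u_{1}\cdots u_{m}/u_{0}^{m}$ has the same divisor as $\varphi$. Take each $u_{i}$ to be a Blaschke product times a nowhere zero function with the required boundary modulus. Then $f\circ u/\varphi$ is a constant of modulus one, which can be made equal to $1$ by changing a phase.

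If $\mu(u)=2$, then by \eqref{eq:maslov} exactly one of $z_{0},\eta,z_{m+1},\dots,z_{n-1}$ vanishes along $u$, and it has a single simple zero. We count these disks through a given point of $T$, with one boundary marked point.
\begin{enumerate}[label=(\alph*)]
\item\label{disk-a} \emph{The zero belongs to $z_{j}$ with $j>m$.} Then $\varphi$ is holomorphic and omits $\kappa$, so it is constant. Only $u_{j}$ is non-constant. There is one such disk for each $j$.
\item\label{disk-b} \emph{The zero belongs to $\eta$.} Then $\varphi$ is a biholomorphism onto $\Delta$, and no $u_{i}$ vanishes. There is one such disk.
\item\label{disk-c} \emph{The zero belongs to $z_{0}$.} Then $\varphi$ omits $\kappa$ and has a single pole, of order $m$. So it is the $m$-fold cover of the exterior of $\Delta$ which is totally ramified over $\infty$, and the marked point fixes its parametrization. Each of its $m$ simple zeros can be assigned to any one of $u_{1},\dots,u_{m}$. There are $m^{m}$ such disks.
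\end{enumerate}

All of these disks are regular in $P$. In case \ref{disk-a}, the linearized problem in $\C^{n}$ is the sum of a constant problem and the problem for the standard disk in $\C$, and the problem in $P$ is a quotient of it. In the other two cases, write $\bar{u}$ for the disk in $P$. The generators of $\mathbb{T}/S^{1}$ and the derivative $\d\bar{u}$ give a holomorphic isomorphism of bundle pairs:
\begin{equation}\label{eq:splitting}
  (\C^{n-2}\oplus TD,\ \R^{n-2}\oplus T\bd D)\to(\bar{u}^{*}TP,\ \bar{u}^{*}TT).
\end{equation}
Indeed, at most one coordinate vanishes at any point of $u$, and it is one of $z_{0},\dots,z_{m}$, so the generators are everywhere independent over $\C$. Away from the pole they span $\ker\d f$, and $\d\varphi\ne 0$. At the pole they are tangent to $\set{z_{0}=0}$, and $\bar{u}$ is transverse to this hyperplane. The problem on the left of \eqref{eq:splitting} is regular.

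Give $T$ the spin structure defined by the generators of $\mathbb{T}/S^{1}$ and a lift of $-\gamma'$. For every disk of type \ref{disk-c}, \eqref{eq:splitting} takes the standard boundary frame to a frame homotopic to this one, and it intertwines the linearized evaluation maps. Hence all $m^{m}$ disks of type \ref{disk-c} count with the same sign.

\subsection{The quantum cohomology}

Let $\beta$ and $\alpha_{i}$, for $i\ne 0,m$, be the holonomies of a rank one local system along the circle factors of $T$ given by $f$ and $\arg(z_{i}/z_{0})$. The signs of the disks of types \ref{disk-a} and \ref{disk-b} can be absorbed into these variables. The disk potential is then:
\begin{equation*}
  W=\beta+\sum_{j>m}\alpha_{j}+\varepsilon\,\frac{(1+\alpha_{1}+\dots+\alpha_{m-1})^{m}}{\beta^{m}\prod_{i\ne 0,m}\alpha_{i}},\qquad\varepsilon=\pm1.
\end{equation*}
Suppose $m\ne 0$ in $\kk$, and choose $\lambda$ in the algebraic closure with $\lambda^{n}=\varepsilon$. Set:
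\begin{equation*}
  \alpha_{i}=1\ \ (i<m),\qquad\alpha_{j}=\lambda\ \ (j>m),\qquad\beta=m\lambda.
\end{equation*}
The last term of $W$ then equals $\lambda$. The logarithmic derivatives of $W$ in $\beta$, $\alpha_{j}$ and $\alpha_{i}$ are $\beta-m\lambda$, $\alpha_{j}-\lambda$ and $\lambda(m/m-1)$, and all of these vanish. A monotone torus has non-zero quantum cohomology at any critical point of its disk potential; see \cite{CO06} and \cite[\S3.3]{BC12}. This proves the first part of Theorem \ref{theorem:tori}.

\subsection{The displacement}
\label{sec:displacement}

We use an elementary fact. In the half-strip $(0,\infty)\times(0,\sigma)$, with area form $\d I\wedge\d\vartheta$, any compact set can be moved into $\set{I>1}$ by a compactly supported Hamiltonian isotopy. Indeed, the flow of $I\sin(\pi\vartheta/\sigma)$ is complete and sends $I$ to infinity, uniformly on compact sets, and one can cut it off.

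Since $\gamma$ avoids $(-\infty,0]$, no point of $\hat{T}$ satisfies both $z_{0}^{m}\in[0,\infty)$ and $\xi\in(-\infty,0]$. So $\hat{T}=K_{0}\cup K_{1}$ for compact sets $K_{0},K_{1}$ with:
\begin{equation*}
  z_{0}^{m}\notin[0,\infty)\text{ on }K_{0},\qquad \xi\notin(-\infty,0]\text{ on }K_{1}.
\end{equation*}

In the $z_{0}$-plane, the set $\set{z_{0}^{m}\notin[0,\infty)}$ consists of $m$ open sectors, permuted freely by $a$. Each is a half-strip with $I=\pi\abs{z_{0}}^{2}$. Apply the fact above in one sector, and transport the isotopy to the others by $a$. This gives an equivariant Hamiltonian isotopy of $\C$ whose time-one map $\psi_{0}$ sends the projection of $K_{0}$ into $\set{\pi\abs{z_{0}}^{2}>1}$.

On $(\C^{\times})^{m}$, with coordinates $z_{1},\dots,z_{m}$, set:
\begin{equation*}
  I=\pi\abs{z_{m}}^{2},\quad \vartheta=\frac{\arg\xi}{2\pi},\quad I_{i}=\pi\abs{z_{i}}^{2}-I,\quad \vartheta_{i}=\frac{\arg z_{i}}{2\pi}\quad(1\le i<m).
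\end{equation*}
Then $\omega=\d I\wedge\d\vartheta+\sum\d I_{i}\wedge\d\vartheta_{i}$, and the functions $I,\vartheta,I_{i}$ are $a$-invariant. On $K_{1}$ all the $I_{i}$ vanish, and $(I,\vartheta)$ lies in a compact subset of the half-strip $(0,\infty)\times(-\frac{1}{2},\frac{1}{2})$. Let $E_{t}(I,\vartheta)$ move this compact set into $\set{I>1}$. Multiply $E_{t}$ by a bump function of $(I_{1},\dots,I_{m-1})$ which equals $1$ near $0$ and has small support. The result is an $a$-invariant Hamiltonian with compact support in $(\C^{\times})^{m}$. Its time-one map $\psi_{1}$ sends the projection of $K_{1}$ into $\set{\pi\abs{z_{m}}^{2}>1}$.

The map $\psi_{0}\times\psi_{1}\times\id$ is the endpoint of an equivariant Hamiltonian isotopy of $\C^{n}$. It sends both $K_{0}$ and $K_{1}$ into $\set{\pi\abs{z}^{2}>1}$, and so it displaces $\hat{T}\subset S$. This completes the proof of Theorem \ref{theorem:tori}.\hfill$\square$

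\begin{remark}\label{remark:volume}
  Let $n,m\ge 2$ be arbitrary, and let $\Gamma\subset P$ be the image of the set of $z\in S$ with $z_{i}^{m}\in[0,\infty)$ for all $i$. Using a map like $\psi_{0}$ in every coordinate, one equivariantly displaces $\hat{X}$ for any compact $X$ disjoint from $\Gamma$. Since $\Gamma$ has measure zero, such an $X$ can fill more than half of the volume of $P$, and it is then non-displaceable in $P$.
\end{remark}

\appendix

\section{Equivariant transversality}
\label{sec:transversality}

The action of $G$ on $M$ has fixed points, but it is free near $L$, and this is enough. The argument is a variant of those in \cite{FHS95,KhS02}. It applies equally to $\Lambda$ and to $C$.

\begin{lemma}\label{lemma:transversality}
  Non-degeneracy of chords, and regularity of all the moduli spaces in \S\ref{sec:floer}, can be achieved by arbitrarily small, compactly supported, $G$-invariant perturbations which leave $J_{0}$ and $J_{1}$ unchanged.
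\end{lemma}
\begin{proof}
  Fix a precompact invariant neighbourhood $U$ of $L$ on which $G$ acts freely. The chords of an invariant Hamiltonian lie in the free locus, so non-degeneracy can be arranged in the quotient of that locus.

  Consider first the equations which are not translation invariant, and their parametric versions. Here we may perturb the Hamiltonian term in a domain-dependent way, in the interior of a collar of a boundary segment. Every solution maps an open part of this collar into $U$. At a point of $U$, an invariant Hamiltonian vector field can take any prescribed value. So the universal linearized operator is surjective, and the Sard--Smale theorem applies as in \cite[(9k)]{Sei08}.

  For Floer strips, we perturb $J_{t}$ over $U$ for $0<t<1$. Let $u$ be a non-constant strip, and extend it to $s=\pm\infty$ by its asymptotic chords. By \cite{FHS95}, the zeros of $\bd_{s}u$ are isolated, and there is an open dense set of points $(s,t)$ such that $\bd_{s}u(s,t)\ne 0$ and $u(s,t)\ne u(s',t)$ for all $s'\ne s$. We claim that, for each $g\ne 1$, the closed set:
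  \begin{equation*}
    \Omega_{g}=\set{(s,t):u(s,t)=gu(s',t)\text{ for some }s'\in[-\infty,\infty]}
  \end{equation*}
  has empty interior. Granting this, there is an open set of points as above which lie outside every $\Omega_{g}$ and are mapped into $U$. Take a variation of $J_{t}$ localized near the image of such a point, and sum it over $G$. It meets $u$ only near that point, so the surjectivity argument of \cite{FHS95} applies without change.

  To prove the claim, apply the equivariant change of variables $(\varphi_{F}^{t})^{-1}$, so that the equation becomes $\bd_{s}u+J_{t}\bd_{t}u=0$. Then $v=gu$ solves the same equation. Suppose $\Omega_{g}$ contains an open disk $D$. After shrinking $D$, the map $\tilde{u}(s,t)=(u(s,t),t)$ is an embedding on $D$. The points of $D$ with $s'=\pm\infty$ form a closed set with empty interior. The points for which $(s',t)$ is a zero of $\bd_{s}v$ form a countable set. The remaining points are covered by countably many closed sets $\tilde{u}^{-1}(\tilde{v}(D'))$, where $D'$ is a compact disk near which $\tilde{v}=(v,t)$ is an embedding. By Baire's theorem one of these sets has interior.

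  On that interior, $u(s,t)=v(\sigma(s,t),t)$ for a smooth function $\sigma$, and the equation gives:
  \begin{equation*}
    (\bd_{s}\sigma-1)\,\bd_{s}v+(\bd_{t}\sigma)\,J_{t}\bd_{s}v=0.
  \end{equation*}
  Hence $\sigma=s+s_{1}$ locally, for a constant $s_{1}$. By unique continuation \cite{FHS95}, $u(s,t)=gu(s+s_{1},t)$ on the whole strip. Iterating $p$ times shows that $u$ is invariant under translation by $ps_{1}$. As $u$ is non-constant and has finite energy, $s_{1}=0$. Then $g$ fixes the point $u(0,0)\in L$, which is a contradiction.
\end{proof}

\end{document}
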